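\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TX}{\mathcal{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Last visits and extreme values]{Last visits and extreme values for random walks on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

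\begin{document}

\maketitle

\subsection*{Abstract}
We give a short proof of Kirsebom's extreme value law for the closest returns of a random walk by toral automorphisms. Sorting paths by their last visit to a set, we compare the probability of avoiding that set with the same probability for independent points. The error is bounded by a series that does not depend on the length of the walk, and the law follows by dominated convergence. The proof needs no bound on the support of the walk and identifies the points at which the law holds. We also recover Kirsebom's results on shortest vectors and maximal excursions, and his three logarithm laws.

\section{Introduction}

Suppose that a group $G$ acts measurably on a probability space $(\TX,m)$ and preserves $m$. Choose $x\in\TX$ with law $m$ and $g_1,g_2,\ldots\in G$ with a common law $\mu$, all independently, and write $\PP$ for their joint law. The points $X_0=x$ and $X_i=g_i\cdots g_1x$ form a random walk on $\TX$. Given a measurable function $\Delta:\TX\to(-\infty,\infty]$ and an integer $a\geq1$, put
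\[
M_n=\max_{0\leq i<n}\Delta(X_i),\qquad M_{n,a}=\max_{0\leq i<n}\Delta(X_{ai}).
\]
An extreme value law describes the distribution of these maxima for large $n$. It is a distributional counterpart of the logarithm laws of Sullivan \cite{Sull} and of Kleinbock and Margulis \cite{KM}. In dynamics such laws go back to Collet \cite{Collet}.

Kirsebom \cite{K} studied three families of random walks whose averaging operator has a spectral gap. His main theorem is an exact limit law on the torus. He deduces it from Leadbetter's theorem \cite[Theorem 3.4.1]{LLR}, which rests on a block decomposition and has two hypotheses, $D(u_n)$ and $D'(u_n)$. The second, which concerns short returns, takes most of the work. He estimates the measure of the almost periodic points twice, by counting lattice points and by cutting the torus into cubes. He then matches the two estimates at a logarithmic time, and passes to almost every centre by the Hardy--Littlewood maximal inequality and the Borel--Cantelli lemma.

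We keep the spectral gap as our input and replace all these steps, including Leadbetter's theorem, by one elementary inequality, Lemma \ref{lem:main}. The idea is to split the event that the walk visits a set $B$ according to the time of the \emph{last} visit. Seen from that time, each piece is described by a function between $0$ and $\one_B$. The spectral gap therefore bounds its covariance with a visit $j$ steps earlier by $m(B)$ times a summable function of $j$. It then suffices to treat each return time $j$ separately, with no rate, and continuity does that.

Several ingredients have been used before. The recursion in Section \ref{sec:evt} is the comparison of hitting and return times of Hirata, Saussol and Vaienti \cite{HSV}. Last-visit decompositions are classical for Markov chains, and the covariance bound for two single visits is in \cite{K}. Ayta\c{c}, Freitas and Vaienti \cite{AFV} showed that summable correlations and continuity dispose of short returns at non-periodic points; see also Keller \cite{Keller} for a spectral approach. The argument of \cite{AFV} uses decay of correlations against $L^1$, whereas we have only an $L^2$ estimate. For reversible chains, exponential approximations in terms of the spectral gap and the mean hitting time are due to Aldous and Brown \cite{AB}. Recently Kirsebom, Kunde and Persson \cite{KKP} gave a direct proof of hitting time statistics for interval maps, assuming mixing against $L^1$ and no returns before a logarithmic time. We know of no earlier proof of the torus theorem other than that of \cite{K}.

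We now state the results in the three settings. Throughout, $S_\mu$ is the set of non-empty products of elements of $\supp\mu$, and $G_\mu$ is the group they generate. The Euclidean unit ball in $\R^d$ has volume $V_d$, and $r$ is an arbitrary real number.

\subsection{Closest returns on the torus}\label{sec:torus}

Take $\TX=\T^d=\R^d/\Z^d$ with Lebesgue measure and the Euclidean distance $\dd$, and take $G=\mathrm{Aut}(\T^d)=\mathrm{GL}(d,\Z)$. As in \cite{K}, the standing assumption is that $G_\mu$ does not act through an amenable group on any non-trivial invariant factor torus. Fix $x_0\in\T^d$ and let $\Delta(x)=-\log\dd(x,x_0)$.

\begin{thm}\label{thm:torus}
If no element of $S_\mu$ fixes $x_0$, then
\begin{equation}\label{eq:torus}
\lim_{n\to\infty}\PP\Big(M_n\leq r+\frac1d\log n\Big)=e^{-V_de^{-dr}}.
\end{equation}
In particular, if $I\notin S_\mu$, then \eqref{eq:torus} holds for almost every $x_0$. If $\det(g-I)\neq0$ for all $g\in S_\mu$, then it holds for every $x_0\notin\Q^d/\Z^d$.
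\end{thm}

This contains \cite[Theorem 1.1]{K}, which assumes both the determinant condition and bounded support, and concludes for almost every $x_0$. The constant is printed there as $1/V_d$. That is a misprint, since the computation in \cite[Lemma 4.1]{K} also gives $V_d$. Our condition on $x_0$ is necessary as well as sufficient, see Remark \ref{rem:sharp}.

The logarithm law needs only the standing assumption.

\begin{cor}\label{cor:torus}
For every $x_0$, almost surely $\limsup_{n\to\infty}\Delta(X_n)/\log n=1/d$.
\end{cor}

\subsection{Shortest vectors in unimodular lattices}\label{sec:lattice}

Take $G=\mathrm{SL}(d,\R)$ with $d\geq2$, acting on the space $\TX=\mathrm{SL}(d,\R)/\mathrm{SL}(d,\Z)$ of unimodular lattices with its invariant probability measure. Suppose that $\overline{G_\mu}$ is not amenable. Let $\Delta(\Lambda)=-\log\min_{0\neq v\in\Lambda}\norm{v}$ and $w=V_d/(2\zeta(d))$. The following statements contain Theorems 1.3 and 1.4 and Corollary 1.5 of \cite{K}.

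\begin{thm}\label{thm:lattice1}
There are numbers $w(a)$, independent of $r$ and tending to $w$ as $a\to\infty$, such that with $u_n=r+\frac1d\log n$,
\[
e^{-we^{-dr}}\leq\liminf_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq\limsup_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq e^{-w(a)e^{-dr}}.
\]
\end{thm}

\begin{thm}\label{thm:lattice2}
Let $m_j,\alpha_n,\beta_n\in\N$ satisfy
\begin{equation}\label{eq:sparse}
m_{j+1}-m_j\to\infty,\qquad\alpha_n\to\infty,\qquad N_n:=\beta_n-\alpha_n\to\infty.
\end{equation}
Then
\[
\lim_{n\to\infty}\PP\Big(\max_{\alpha_n\leq j<\beta_n}\Delta(X_{m_j})\leq r+\frac1d\log N_n\Big)=e^{-we^{-dr}}.
\]
\end{thm}

\begin{cor}\label{cor:lattice}
Almost surely $\limsup_{n\to\infty}\Delta(X_n)/\log n=1/d$.
\end{cor}

\subsection{Maximal excursions}\label{sec:cusp}

Take a connected non-compact simple Lie group $G$ with finite centre, a non-uniform lattice $\Gamma$, and $\TX=G/\Gamma$ with its invariant probability measure. Suppose again that $\overline{G_\mu}$ is not amenable. Give $\TX$ the distance $\dd$ induced by a right invariant Riemannian metric on $G$ that is also left invariant under a maximal compact subgroup. Fix $x_0\in\TX$ and let $\Delta(x)=\dd(x,x_0)$. We recover Theorem 1.6 and Corollary 1.8 of \cite{K}.

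\begin{thm}\label{thm:cusp}
There are $k,w>0$ and numbers $w(a)$, positive for large $a$, such that for all $r$, with $u_n=r+\frac1k\log n$,
\[
e^{-we^{-kr}}\leq\liminf_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq\limsup_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq e^{-w(a)e^{-kr}}.
\]
\end{thm}

\begin{cor}\label{cor:cusp}
With the same $k$, almost surely $\limsup_{n\to\infty}\Delta(X_n)/\log n=1/k$.
\end{cor}

\subsection{Structure of the paper}

Section \ref{sec:evt} contains a recursion valid for arbitrary events. Section \ref{sec:general} applies it to walks with a spectral gap, and Section \ref{sec:proofs} specializes to the three settings. The proof of Theorem \ref{thm:torus} consists of Lemma \ref{lem:rec}, Lemma \ref{lem:main} and Subsection \ref{sec:torusproof}; the rest serves the other statements. No result of \cite{K} is used. We rely on the same spectral gap theorems and volume estimates as that paper, and state them in Section \ref{sec:proofs}.

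\section{A general recursion for extremes}\label{sec:evt}

A maximum stays below a level when none of the corresponding exceedances occurs. For $n$ independent exceedances of probability $p$, this has probability $(1-p)^n$. The following form of the argument of \cite{HSV} controls the effect of dependence. For events $E,F$ we write $\Cov(E,F)=\PP(E\cap F)-\PP(E)\PP(F)$.

\begin{lemma}\label{lem:rec}
Let $T\subset\Z$ be finite, let $E_t$, $t\in T$, be events of probability $p>0$, and let $Q(T)$ be the probability that none of them occurs. Let $J$ be an interval containing $0$ and all the numbers
\[
\gamma_s=\frac1p\Cov\Big(E_s,\bigcup_{t\in T,\ t>s}E_t\Big),\qquad s\in T.
\]
Then $Q(T)-(1-p)^{|T|}\in J$.
\end{lemma}

\begin{proof}
For empty $T$ the difference is $0$. Otherwise let $s=\min T$ and $T'=T\setminus\{s\}$. Complementing both events does not change their covariance, so $Q(T)-(1-p)Q(T')=p\gamma_s$. Hence
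\[
Q(T)-(1-p)^{|T|}=(1-p)\big(Q(T')-(1-p)^{|T'|}\big)+p\gamma_s.
\]
By induction on $|T|$, this is a convex combination of two points of $J$.
\end{proof}

\section{Random walks in a general setting}\label{sec:general}

\subsection{Notation and setup}

The walk $(X_i)$ is a stationary Markov chain. Its transition operator is the averaging operator
\[
Af(x)=\int_Gf(gx)\,d\mu(g).
\]
This is a contraction of $L^2(\TX,m)$ which fixes the constants and preserves their orthogonal complement $L^2_0$. Let $\Pi f=\int f\,dm$ be the projection onto the constants, and put
\[
\lambda_j=\norm{A^j-\Pi}=\big\Vert A^j|_{L^2_0}\big\Vert\in[0,1].
\]

\begin{defn}
The operator $A$ has a \emph{spectral gap} if $\lambda_j\leq c_0\lambda^j$ for some $c_0>0$ and $\lambda\in(0,1)$ and all $j\geq1$. Equivalently, its spectral radius on $L^2_0$ is less than $1$.
\end{defn}

For a set $B\subset\TX$ of positive measure and a finite set $T$ of non-negative integers, write
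\[
Q_B(T)=\PP(X_t\notin B\text{ for all }t\in T),\qquad\rho_j(B)=\PP(X_j\in B\mid X_0\in B).
\]

\subsection{The last-visit inequality}

\begin{lemma}\label{lem:main}
Let $p=m(B)>0$, and suppose that distinct elements of $T$ differ by at least $a\geq1$. Then
\[
-\sum_{j\geq a}\min\{\lambda_j,p\}\ \leq\ Q_B(T)-(1-p)^{|T|}\ \leq\ \sum_{j\geq a}\min\{\lambda_j,\rho_j(B)\}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:rec} to $E_t=\{X_t\in B\}$, so we must show that each $\gamma_s$ lies between the two bounds. Let $U=\{t-s:t\in T,\ t>s\}$, a set of integers that are at least $a$. For $j\in U$ let
\[
F_j=\{X_j\in B,\text{ and }X_i\notin B\text{ for all }i\in U\text{ with }i>j\}
\]
be the event that $j$ is the last time in $U$ at which the walk is in $B$. These events partition $\bigcup_{j\in U}E_j$, so by stationarity
\[
\gamma_s=\frac1p\sum_{j\in U}\Cov(E_0,F_j).
\]
We bound each term in two ways. First, $F_j\subset E_j$ gives
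\begin{equation}\label{eq:first}
-p^2\leq\Cov(E_0,F_j)\leq p\,\rho_j(B).
\end{equation}
Second, let $f_j(y)=\PP(F_j\mid X_j=y)$. Then $0\leq f_j\leq\one_B$ and $\int f_j\,dm=\PP(F_j)$. Since $F_j$ involves only times from $j$ onwards, the Markov property gives $\PP(F_j\mid X_0)=A^jf_j(X_0)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
|\Cov(E_0,F_j)|=\big|\langle\one_B,(A^j-\Pi)f_j\rangle\big|\leq\lambda_j\norm{\one_B}_2\norm{f_j}_2\leq p\,\lambda_j.
\end{equation}
Take the better of \eqref{eq:first} and \eqref{eq:second} on each side, divide by $p$, and sum over $j$.
\end{proof}

A reader interested only in Theorem \ref{thm:torus} can now go to Subsection \ref{sec:torusproof}.

\subsection{Bounds along sparse sequences}

Without information on $\rho_j(B)$, we use the hitting bound for expander walks, which goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. We include its standard proof, as in \cite[Chapter 4]{Vadhan}.

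\begin{lemma}\label{lem:exp}
If $p=m(B)$ and $T$ is an arithmetic progression of length $n\geq1$ and step $a$, then $Q_B(T)\leq e^{-(1-\lambda_a)np}$.
\end{lemma}

\begin{proof}
Let $D$ be multiplication by $\psi=1-\one_B$, so that $\norm{D\Pi D}=\norm{\psi}_2^2=1-p$. The operator $A^a-(1-\lambda_a)\Pi$ preserves the constants and $L^2_0$ and has norm $\lambda_a$ on each, hence on $L^2$. Therefore
\[
\norm{DA^aD}\leq\lambda_a+(1-\lambda_a)(1-p)=1-(1-\lambda_a)p.
\]
By stationarity and the Markov property,
\[
Q_B(T)=\langle\psi,(DA^aD)^{n-1}\psi\rangle\leq\big(1-(1-\lambda_a)p\big)^n\leq e^{-(1-\lambda_a)np}.\qedhere
\]
\end{proof}

In the rest of this section we assume that $A$ has a spectral gap and that, for some $k>0$,
\begin{equation}\label{eq:tail}
v_1:=\liminf_{u\to\infty}e^{ku}m(\Delta>u)>0,\qquad v_2:=\limsup_{u\to\infty}e^{ku}m(\Delta>u)<\infty.
\end{equation}
Replacing $\Delta>u$ by $\Delta\geq u$ does not change $v_1$ or $v_2$.

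\begin{thm}\label{thm:general}
\textup{(i)} For every $a\geq1$, with $u_n=r+\frac1k\log n$,
\[
e^{-v_2e^{-kr}}\leq\liminf_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq\limsup_{n\to\infty}\PP(M_{n,a}\leq u_n)\leq e^{-(1-\lambda_a)v_1e^{-kr}}.
\]
\textup{(ii)} If $v_1=v_2$ and \eqref{eq:sparse} holds, then
\[
\lim_{n\to\infty}\PP\Big(\max_{\alpha_n\leq j<\beta_n}\Delta(X_{m_j})\leq r+\frac1k\log N_n\Big)=e^{-v_1e^{-kr}}.
\]
\end{thm}

\begin{proof}
(i) Take $B=\{\Delta>u_n\}$, of measure $p_n$, and $T=\{0,a,\ldots,(n-1)a\}$. The limit points of $np_n$ lie in $[v_1e^{-kr},v_2e^{-kr}]$. Lemma \ref{lem:exp} gives the upper bound. Lemma \ref{lem:main} gives the lower bound, since $\sum_j\min\{\lambda_j,p_n\}\to0$ by dominated convergence.

(ii) Take $B=\{\Delta>r+\frac1k\log N_n\}$, of measure $p_n$, and $T=\{m_j:\alpha_n\leq j<\beta_n\}$. For large $n$ the set $T$ has $N_n$ elements, and its least gap $a_n$ tends to infinity. Lemma \ref{lem:main} gives
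\[
\big|Q_B(T)-(1-p_n)^{N_n}\big|\leq\sum_{j\geq a_n}\lambda_j\to0,
\]
and $N_np_n\to v_1e^{-kr}$.
\end{proof}

\subsection{The logarithm law}

\begin{cor}\label{cor:log}
Almost surely $\limsup_{n\to\infty}\Delta(X_n)/\log n=1/k$.
\end{cor}

\begin{proof}
For $c>1/k$ the series $\sum_nm(\Delta>c\log n)$ converges, so the upper limit is almost surely at most $c$ by the Borel--Cantelli lemma.

Let $0<c<1/k$ and choose $a$ with $\lambda_a<1$. The sets $B_n=\{\Delta>c\log(2an)\}$ satisfy $n\,m(B_n)\to\infty$. By Lemma \ref{lem:exp}, with probability tending to $1$ the walk visits $B_n$ at some time $t\in\{an,a(n+1),\ldots,a(2n-1)\}$, and then $\Delta(X_t)>c\log t$. By Fatou's lemma this almost surely happens for infinitely many $n$, so the upper limit is at least $c$. Now let $c\to1/k$ along a sequence from each side.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Shortest vectors and maximal excursions}

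We quote the following results.
\begin{enumerate}
\item If $G$ is a connected non-compact simple Lie group with finite centre, $\Gamma$ is a lattice and $\overline{G_\mu}$ is not amenable, then $A$ has a spectral gap on $L^2(G/\Gamma)$. This is Shalom's theorem \cite[Theorem C]{Sh} for the representation $L^2_0(G/\Gamma)$ of $G$, which has no almost invariant vectors (see \cite{BC}).
\item In Subsection \ref{sec:lattice}, condition \eqref{eq:tail} holds with $k=d$ and $v_1=v_2=V_d/(2\zeta(d))$, by \cite[Proposition 7.1 and its proof]{KM}.
\item In Subsection \ref{sec:cusp}, condition \eqref{eq:tail} holds for some $k>0$, by \cite[Proposition 5.1]{KM}.
\end{enumerate}
Theorems \ref{thm:lattice1} and \ref{thm:cusp} are now Theorem \ref{thm:general}(i), with $w=v_2$ and $w(a)=(1-\lambda_a)v_1$. Theorem \ref{thm:lattice2} is Theorem \ref{thm:general}(ii). Corollaries \ref{cor:lattice} and \ref{cor:cusp} are cases of Corollary \ref{cor:log}.

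\subsection{Closest returns on the torus}\label{sec:torusproof}

Under the standing assumption of Subsection \ref{sec:torus}, Bekka and Guivarc'h \cite[Theorem 5]{BG} prove that there is no sequence of unit vectors $h_n\in L^2_0(\T^d)$ with $\norm{h_n\circ g-h_n}_2\to0$ for every $g\in G_\mu$. Hence $A$ has a spectral gap, and $\sum_j\lambda_j<\infty$. This is the form in which \cite{K} quotes their theorem; for completeness the deduction is recorded in Remark \ref{rem:gap}.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $u_n=r+\frac1d\log n$. The set $B_n=\{\Delta>u_n\}$ is the open ball of radius $e^{-r}n^{-1/d}$ about $x_0$. For large $n$ its measure is $p_n=V_de^{-dr}/n$. Fix $j\geq1$. The product $g_j\cdots g_1$ has law $\mu^{*j}$ and is independent of $X_0$, so
\[
\rho_j(B_n)\leq\mu^{*j}\{g:gB_n\cap B_n\neq\emptyset\}.
\]
Each $g$ is continuous, so as $n\to\infty$ the sets on the right decrease to $\{g:gx_0=x_0\}$. This set misses $S_\mu$, which carries $\mu^{*j}$. Hence $\rho_j(B_n)\to0$. Lemma \ref{lem:main} with $T=\{0,\ldots,n-1\}$ gives
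\[
\big|\PP(M_n\leq u_n)-(1-p_n)^n\big|\leq\sum_{j\geq1}\min\{\lambda_j,\ p_n+\rho_j(B_n)\},
\]
and the right side tends to $0$ by dominated convergence. Since $(1-p_n)^n\to e^{-V_de^{-dr}}$, this proves \eqref{eq:torus}.

A point $y+\Z^d$ is fixed by $g$ exactly when $(g-I)y\in\Z^d$. If $g\neq I$, such $y$ lie in countably many hyperplanes. If $\det(g-I)\neq0$, they lie in $\Q^d$. As $S_\mu$ is countable, the last two assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
For every $x_0$ and all $u>\log2$ we have $m(\Delta>u)=V_de^{-du}$, so Corollary \ref{cor:log} applies with $k=d$.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite{BG} the passage to the averaging operator is stated for aperiodic $\mu$. On the torus it holds for every $\mu$. Suppose that $A$ has spectral radius $1$ on $L^2_0$. Boundary points of the spectrum are approximate eigenvalues, so there are a complex number $z$ with $|z|=1$ and unit vectors $f_n\in L^2_0$ with $\norm{Af_n-zf_n}_2\to0$. Then
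\[
\sum_g\mu(g)\norm{f_n\circ g-zf_n}_2^2=2-2\operatorname{Re}\langle Af_n,zf_n\rangle\to0.
\]
Let $h_n\in L^2_0$ be the unit vector with Fourier coefficients $|\widehat{f_n}|$. Automorphisms permute the characters, so $\norm{h_n\circ g-h_n}_2\leq\norm{f_n\circ g-zf_n}_2$. The left side therefore tends to $0$ for all $g\in\supp\mu$, and hence for all $g\in G_\mu$. This contradicts the theorem of Bekka and Guivarc'h.
\end{remark}

\begin{remark}\label{rem:sharp}
If some $g\in S_\mu$ fixes $x_0$, then \eqref{eq:torus} fails for large $r$. Choose $j\geq1$ with $\mu^{*j}(g)>0$. The ball $B_n$, shrunk about $x_0$ by the operator norm $\norm{g}\geq1$, is mapped by $g$ into $B_n$. So $\rho_j(B_n)\geq\delta:=\mu^{*j}(g)\norm{g}^{-d}$ for large $n$. If $i$ is the time of the last visit to $B_n$ before time $n$, then either $i\geq n-j$ or $X_{i+j}\notin B_n$. Thus, with $\tau=V_de^{-dr}$,
\[
\PP(M_n>u_n)\leq jp_n+(1-\delta)np_n\to(1-\delta)\tau,
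\]
and this is less than $1-e^{-\tau}$ when $\tau$ is small.
\end{remark}

\end{document}
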